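\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TV}{\hbox{\rm Tot.Var.}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{{\hfill $\square$}\medskip}

\begin{document}
\title{Failure of the Glimm--Lax theorem for $2\times2$ systems that are
genuinely nonlinear except at one state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a strictly hyperbolic system of two conservation laws
$$
u_t+f(u)_x=0,\qquad u(0,x)=\bar u(x),
$$
with data that are small in $L^\infty$. When both characteristic fields are
genuinely nonlinear, the theorem of Glimm and Lax provides an entropy
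solution that remains small. We show that this conclusion can fail if
genuine nonlinearity is lost at a single state, even though each
characteristic speed is strictly monotone along its own rarefaction curves
and $f$ is a polynomial. For a flux of degree at most $12$, we construct
Lipschitz data of arbitrarily small sup norm whose solution reaches a fixed
amplitude at time one. This solution is unique among small entropy solutions
with one-sided limits. We also obtain arbitrarily small continuous data for
which no solution in this class stays small on any time interval. For every
$p>3$, with a polynomial flux of suitable degree, the data can be taken of
arbitrarily small $p$-variation. The proof traces two long trains of waves
that amplify each other as they cross.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for two conservation laws in one
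space dimension,
\begin{align}
&u_t+f(u)_x=0,\label{sys}\\
&u(0,x)=\bar u(x).\label{data}
\end{align}
The flux $f$ is a smooth map from a neighborhood of the origin in $\R^2$
into $\R^2$. The system is strictly hyperbolic: $Df(u)$ has real eigenvalues
$\lambda_1(u)<\lambda_2(u)$, with eigenvectors $r_1(u),r_2(u)$. The $i$-th
field is \emph{genuinely nonlinear} at $u$ if
$\nabla\lambda_i(u)\cdot r_i(u)\ne0$, and \emph{linearly degenerate} if
$\nabla\lambda_i\cdot r_i\equiv0$. Near the origin one can introduce
\emph{Riemann coordinates} $u=U(w,z)$, with $U(0,0)=0$, such that $U_w$ is
parallel to $r_1$ and $U_z$ to $r_2$.

In a Lipschitz solution, $w$ and $z$ are constant along characteristics, so
their ranges do not change. Once shocks appear this is no longer so, and one
has to deal with weak solutions subject to an admissibility condition. Near
the origin the system has a uniformly convex entropy $\eta$, with flux
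$\psi$ (see Section~\ref{sec:pre}). We fix such a pair, and then a
sufficiently small radius $\rho>0$, depending only on $f$ and $\eta$.

\begin{definition}\label{def:sol}
An \emph{entropy solution} on $[0,T]$ is a distributional solution
$u\in C([0,T];L^1_{loc}(\R))$ of \eqref{sys}, with $|u|\le\rho$ and
$\eta(u)_t+\psi(u)_x\le0$, such that for a.e.\ $t$ the function $u(t,\cdot)$
has left and right limits at every point.
\end{definition}

The last condition holds if $u(t,\cdot)$ has locally bounded variation for
$t>0$. It also holds if, for some $p<\infty$, it has locally finite
$p$-variation
$$
V_p(v)\doteq\sup_{x_0<\dots<x_n}
\Big(\sum_k|v(x_k)-v(x_{k-1})|^p\Big)^{1/p}.
$$

For data of small total variation, global solutions were constructed by
Glimm~\cite{Glimm} when every field is genuinely nonlinear or linearly
degenerate. This restriction turned out to be unnecessary. It was relaxed by
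Liu~\cite{Liu}, and the theorem of Bianchini and Bressan~\cite{BB} requires
only strict hyperbolicity.

For data that are merely small in $L^\infty$, the basic result is due to
Glimm and Lax~\cite{GL}. An additional geometric hypothesis in their memoir
was removed by Bianchini, Colombo and Monti~\cite{BCM}. If both fields are
genuinely nonlinear at the origin, then \eqref{sys}--\eqref{data} has a
global entropy solution, of locally bounded variation for $t>0$, with
\begin{equation}\label{GL}
\|u(t)\|_{L^\infty}\le C\,\|\bar u\|_{L^\infty}^{1/2}.
\end{equation}
The uniqueness of these solutions is studied in \cite{BMV,CFK}.

It is natural to ask whether this second theorem can also be freed from
genuine nonlinearity. Some nonlinearity is needed. In triangular systems
with a linearly degenerate field, the sup norm can blow up for data rougher
than finite $3$-variation: see Bourdarias, Gisclon, Junca and
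Peng~\cite{BGJP} and Bourdarias, Choudhury, Guelmame and Junca~\cite{BCGJ}.
In those examples the growing component solves a linear equation, so nothing
makes it decay. By contrast, a scalar law whose flux degenerates only to
finite order still damps oscillations and regularizes bounded
data~\cite{Mar}. One might therefore expect a nonlinearity of finite order
in both fields to yield \eqref{GL}, possibly with a smaller exponent. For
\emph{monotone} fields, that is $\nabla\lambda_i\cdot r_i\ge0$,
Glass~\cite{Glass} proved global existence for small data of small
$p$-variation, with $1\le p\le3/2$.

Our aim is to show that finite order nonlinearity is not enough, even for
monotone fields. We consider the following class of systems.
\begin{description}
\item[{\rm (H)}] For some even integer $q\ge8$, there are Riemann
coordinates in which
\begin{equation}\label{H1}
\begin{aligned}
\lambda_1&=-1+wz^4+w^{q+1}+\OO\big(|(w,z)|^{q+4}\big),\\
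\lambda_2&=\phantom{-}1-zw^4-z^{q+1}+\OO\big(|(w,z)|^{q+4}\big),
\end{aligned}
\end{equation}
and the map $U=(U_1,U_2)$ satisfies
\begin{equation}\label{H2}
DU(0,0)=I,\qquad \partial_z^2U_1(0,0)>0,\qquad \partial_w^2U_2(0,0)>0.
\end{equation}
\end{description}
Under (H), both fields are genuinely nonlinear at every small state
$u\neq0$, and the degeneracy at $u=0$ has finite order. By
Lemma~\ref{lem:flux}, for each even $q\ge 8$ there is a polynomial flux of
degree at most $q+4$ that satisfies (H). Our results are the following.

\begin{theorem}\label{thm:main}
Assume {\rm (H)} and let $3\frac{q-1}{q-3}<p<\infty$. There exists
$\delta\in\,]0,\rho[$ with the following property. For every $\varepsilon>0$
there is a Lipschitz, compactly supported function $\bar u$ with
\begin{equation}\label{small}
\|\bar u\|_{L^\infty}+V_p(\bar u)\le\varepsilon,
\end{equation}
such that \eqref{sys}--\eqref{data} has exactly one entropy solution $u$ on
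$[0,1]$, and
$$
\|u(1)\|_{L^\infty}>\delta .
$$
\end{theorem}

\begin{theorem}\label{thm:non}
With the same $p$ and $\delta$, for every $\varepsilon>0$ there is a
continuous, compactly supported function $\bar u$ satisfying \eqref{small},
such that for no $T>0$ does \eqref{sys}--\eqref{data} have an entropy
solution on $[0,T]$ with $|u|\le\delta$.
\end{theorem}

Hence the zero state is unstable in $L^\infty$, and \eqref{GL} fails with
any modulus of continuity in place of the square root. Since
$3\frac{q-1}{q-3}\to3$ as $q\to\infty$, the theorem of Glass cannot be
extended to any $p>3$ (Remark~\ref{rem:glass}).

The mechanism is the following. Across a $2$-shock of size $s$, the
coordinate $w$ increases by an amount of order at least $s^3w^4$. Take a
train of $2$-waves whose $k$-th tooth, a shock followed by a rarefaction,
has height and width of order $a_k=k^{-\gamma}$. If $\sum a_k^3=\infty$, a
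long train raises $w$ from an arbitrarily small value to a fixed one. A
train of $1$-waves does the same for $z$. When the two trains cross, each of
them therefore builds up the large teeth of the other, and both can be small
initially. The difficulty is that a tooth decays if its shock meets a
neighboring rarefaction. The deformation of a tooth by the opposite train,
relative to its width, is measured by $\sum a_k^5$. This leaves the range
$1/5<\gamma<1/3$, and the condition $q\ge8$ controls the deformation of a
tooth by its own nonlinearity.

The accumulation of cubic jumps of a Riemann invariant is also the source of
growth in \cite{BGJP,BCGJ}, where it acts in one direction only.
Amplification across shocks is used by Bressan, Chen and Zhang~\cite{BCZ} to
increase the total variation of large approximate solutions of the
$p$-system. For three equations, small solutions can be amplified without
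shocks by resonance~\cite{JMR}, which is impossible for two equations.

Section~\ref{sec:pre} contains estimates on shocks that are uniform up to
the degenerate state. In Section~\ref{sec:states} we determine the states of
the crossing pattern, and in Section~\ref{sec:trace} the positions of its
fronts. Section~\ref{sec:uni} proves uniqueness by the relative entropy
method of Dafermos and DiPerna \cite{Daf,DiP}, with shifts as in
\cite{LV,Vas,Kr}. The theorems are proved in Section~\ref{sec:con}.

\section{Preliminaries}\label{sec:pre}

In Riemann coordinates, an entropy pair is a solution of
$\psi_w=\lambda_1\eta_w$, $\psi_z=\lambda_2\eta_z$. The compatibility
condition is the linear equation
\begin{equation}\label{goursat}
(\lambda_2-\lambda_1)\,\eta_{wz}
=(\partial_z\lambda_1)\,\eta_w-(\partial_w\lambda_2)\,\eta_z .
\end{equation}
The Goursat problem for \eqref{goursat}, with smooth data on the two axes,
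has a smooth solution near the origin. The data $\eta(w,0)=w^2$,
$\eta(0,z)=z^2$ give $\eta=w^2+z^2+\OO(|(w,z)|^3)$, which is a uniformly
convex function of $u$ near the origin.

\begin{lemma}\label{lem:flux}
For every even $q\ge8$ there is a polynomial flux of degree at most $q+4$
satisfying {\rm (H)}.
\end{lemma}

\pf Define $\lambda_1,\lambda_2$ by \eqref{H1} with zero remainders. Let $U$
be the vector valued solution of \eqref{goursat} with $U(w,0)=(w,w^2)$ and
$U(0,z)=(z^2,z)$. It satisfies \eqref{H2}, and there is $F$ with
$F_w=\lambda_1U_w$, $F_z=\lambda_2U_z$. Thus $F\circ U^{-1}$ is a smooth
flux satisfying (H).

Replace this flux by its Taylor polynomial of degree $q+4$. The eigenvalues
and the normalized eigenvectors change by $\OO(|u|^{q+4})$. Let $\tilde w$
be constant along the integral curves of the new field $r_2$, and equal to
$w$ on $\{z=0\}$. Along these curves the derivative of $\tilde w-w$ is
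$\OO(|u|^{q+4})$, hence $\tilde w-w=\OO(|u|^{q+5})$. Define $\tilde z$
symmetrically. Then (H) holds in the coordinates $(\tilde w,\tilde z)$.
\qed

From now on we assume (H), and we often identify a state with its
coordinates $(w,z)$. All states lie within distance $\OO(\rho)$ of the
origin. The letters $c,C$ denote positive constants depending only on $f$,
$\eta$ and $p$. We write $A\asymp B$ if $c\le A/B\le C$. By \eqref{H1}, away
from the origin
\begin{gather}
\partial_w\lambda_1\asymp z^4+w^q,\qquad
-\partial_z\lambda_2\asymp w^4+z^q,\label{gnl}\\
|\lambda_1+1|\le C\big(|w|(z^4+w^q)+z^{q+4}\big).\label{speed}
\end{gather}
Assumption (H) is preserved by the reflection $x\mapsto-x$ together with the
exchange of the two families and of the two components. We shall therefore
prove symmetric statements for one family only.

Fronts of the first family move to the left, and those of the second family
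to the right. We describe a front by the pair $(u,u')$, where $u=(w,z)$ is
the state \emph{behind} it and $u'=(w',z')$ is the state \emph{ahead} of it.
So $u'$ is the left state of a $1$-front, and the right state of a
$2$-front. By the classical description of the Hugoniot locus \cite{B,Daf},
two small states satisfy the Rankine--Hugoniot conditions if and only if one
of the relations
\begin{equation}\label{hug}
z'=z-\Gamma_1(z,w,w'),\qquad\qquad w'=w-\Gamma_2(w,z,z')
\end{equation}
holds. We call these a \emph{$1$-jump} of size $s=w'-w$ and a
\emph{$2$-jump} of size $s=z'-z$. The functions $\Gamma_i$ and the speeds
$\sigma$ are smooth, $\sigma=\lambda_i$ when $s=0$, and
$\Gamma_i=\OO(s^2)$, $\nabla\Gamma_i=\OO(|s|)$.

\begin{lemma}\label{lem:hug}
For a $2$-jump of size $s\ne0$, with $M\doteq w^4+z^q+(z')^q$, one has
\begin{equation}\label{j2}
w-w'\asymp s^3M,\qquad \lambda_2(u)-\sigma\asymp sM,\qquad
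\sigma-\lambda_2(u')\asymp sM .
\end{equation}
For a $1$-jump of size $s\neq0$, with $M\doteq z^4+w^q+(w')^q$, one has
\begin{equation}\label{j1}
z-z'\asymp s^3M,\qquad \sigma-\lambda_1(u)\asymp sM,\qquad
\lambda_1(u')-\sigma\asymp sM .
\end{equation}
\end{lemma}

\pf Consider a $2$-jump and set $\lambda(\zeta)\doteq\lambda_2(w,\zeta)$.
Integrating $Df-\sigma I$ from $(w,z)$ to $(w,z')$, and then to $(w',z')$,
the Rankine--Hugoniot conditions become
\begin{equation}\label{rh}
\int_z^{z'}\big(\lambda(\zeta)-\sigma\big)\,U_z(w,\zeta)\,d\zeta+(w-w')\,V=0.
\end{equation}
Here $V=2e_1+\OO(\rho)$ is the average of $(\sigma-\lambda_1)U_w$ along the
second segment. Write $U_z(w,\zeta)=g(\zeta)\big(e_2+h(\zeta)V\big)$. By
\eqref{H2},
$$
g=1+\OO(\rho),\qquad h'=\tfrac12\,\partial_z^2U_1(0,0)+\OO(\rho)\asymp1 .
$$
Let $I$ be the interval with endpoints $z,z'$, and let $\mu$ be the
probability measure on $I$ proportional to $g\,d\zeta$. The components of
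\eqref{rh} along $e_2$ and $V$ give $\sigma=\int\lambda\,d\mu$ and
\begin{equation}\label{cov}
w-w'=\frac12\Big(\int_z^{z'}g\,d\zeta\Big)
\iint\big(\lambda(\xi)-\lambda(\zeta)\big)\big(h(\zeta)-h(\xi)\big)
\,d\mu(\xi)\,d\mu(\zeta).
\end{equation}
By \eqref{gnl}, $0\le-\lambda'\le CM$ on $I$. On the quarter of $I$ adjacent
to the endpoint of largest modulus one has
$|\zeta|\ge\frac12\max\{|z|,|z'|\}$, and hence $-\lambda'\ge cM$. The
integrand in \eqref{cov} is nonnegative, so the double integral is
$\asymp s^2M$. For the same reasons $\lambda(z)-\sigma\asymp sM$ and
$\sigma-\lambda(z')\asymp sM$. Finally,
$|\lambda(z')-\lambda_2(u')|\le C|s|^3M$.
\qed

The Rankine--Hugoniot conditions are symmetric in $u,u'$. Hence
\eqref{j2} also holds with $(w')^4$ in place of $w^4$, and \eqref{j1} with
$(z')^4$ in place of $z^4$.

A pair $(u,u')$ is an $i$-front of \emph{shock type} if it is an $i$-jump.
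It is an $i$-front of \emph{rarefaction type} if it satisfies the $i$-th
relation in \eqref{hug} with $\Gamma_i$ replaced by zero. The size is
defined in the same way in both cases. A \emph{shock} is a front of shock
type with positive size; by Lemma~\ref{lem:hug} it satisfies the strict Lax
inequalities. A \emph{rarefaction front} is a front of rarefaction type with
negative size. The crossing of two fronts can be solved both forward and
backward in time.

\begin{lemma}\label{lem:cross}
Let $u^L,u^R\in[-\rho,\rho]^2$, and prescribe a type for each family. There
is a unique $u^T\in[-2\rho,2\rho]^2$ such that $(u^T,u^L)$ is a $1$-front
and $(u^T,u^R)$ is a $2$-front of the prescribed types. There is a unique
$u^B\in[-2\rho,2\rho]^2$ such that $(u^R,u^B)$ is a $1$-front and
$(u^L,u^B)$ is a $2$-front of these types. The sizes of the two fronts of
one family differ by a factor in $[\frac12,2]$. They are equal if the other
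family has rarefaction type.
\end{lemma}

\pf Let $\epsilon_i=1$ for shock type and $\epsilon_i=0$ for rarefaction
type. The equations are
$$
\begin{aligned}
w^T&=w^R+\epsilon_2\Gamma_2(w^T,z^T,z^R),&\quad
z^T&=z^L+\epsilon_1\Gamma_1(z^T,w^T,w^L),\\
w^B&=w^L-\epsilon_2\Gamma_2(w^L,z^L,z^B),&
z^B&=z^R-\epsilon_1\Gamma_1(z^R,w^R,w^B).
\end{aligned}
$$
Each line is a fixed point problem for a contraction of $[-2\rho,2\rho]^2$.
The sizes $s^T=w^L-w^T$ and $s^B=w^B-w^R$ of the $1$-fronts satisfy
$$
s^T-s^B=\epsilon_2\big[\Gamma_2(w^L,z^L,z^B)-\Gamma_2(w^T,z^T,z^R)\big].
$$
Since $|z^L-z^T|\le|s^T|$ and $|z^B-z^R|\le|s^B|$, we obtain
$|s^T-s^B|\le C\rho\,\epsilon_2\,(|s^T|+|s^B|)$, which proves the claim.
\qed

Next, introduce the relative entropy and its flux across a line of speed
$\sigma$:
$$
\begin{aligned}
\eta(v|u)&\doteq\eta(v)-\eta(u)-D\eta(u)(v-u),\\
\Phi(v|u;\sigma)&\doteq\psi(v)-\psi(u)-D\eta(u)\big(f(v)-f(u)\big)
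-\sigma\,\eta(v|u).
\end{aligned}
$$
Differences of states are taken here in the conserved variables. One has
$\eta(v|u)\asymp|v-u|^2$, and $|D_u\Phi|\le C|v-u|$ for $|\sigma|\le 2$. As
$D^2\eta\,Df$ is symmetric, a Taylor expansion gives a constant $C_0$ such
that
\begin{equation}\label{sign}
\begin{aligned}
\Phi(v|u;\sigma)&\ge0\quad\text{if}\quad\sigma\le\lambda_1(u)-C_0|v-u|,\\
\Phi(v|u;\sigma)&\le0\quad\text{if}\quad\sigma\ge\lambda_2(u)+C_0|v-u|.
\end{aligned}
\end{equation}
For small $\rho$, these two thresholds lie in $[-2,-\frac12]$ and
$[\frac12,2]$ respectively.

Denote by $S(u_0,s)$ the right state, and by $\sigma(u_0,s)$ the speed, of
the $1$-jump of size $s$ with left state $u_0$. The identity behind the next
lemma is due to DiPerna~\cite{DiP}; see also \cite{LV}.

\begin{lemma}\label{lem:diss}
Shocks satisfy the entropy inequality. Moreover, for every $s_*>0$ there is
$c_*>0$ such that
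$$
\Phi\big(S(u_0,s)\,\big|\,S(u_0,s_0);\sigma(u_0,s)\big)\le-c_*|s-s_0|^2
$$
whenever $|u_0|\le\rho$, $0\le s\le3\rho$ and $s_*\le s_0\le3\rho$.
\end{lemma}

\pf Primes denote derivatives in $s$. The Rankine--Hugoniot conditions give
$(Df(S)-\sigma)S'=\sigma'(S-u_0)$. Apply a left $1$-eigenvector of $Df(S)$
to this identity. Since $\lambda_1(S)<\sigma$ by \eqref{j1}, we find
$\sigma'<0$ for $s>0$. The same identity yields, for every fixed state $u$,
\begin{equation}\label{dip}
\frac{d}{ds}\Phi(S|u;\sigma)=\sigma'\,\big[\eta(u_0|S)-\eta(u_0|u)\big].
\end{equation}
Taking $u=u_0$ we obtain $\Phi(S|u_0;\sigma)\le0$ for $s\geq 0$, which is
the entropy inequality.

Now take $u=S(u_0,s_0)$. For $s>0$ we have
$\frac{d}{ds}\eta(u_0|S)=D^2\eta(S)(S',S-u_0)>0$, so the right hand side of
\eqref{dip} has the sign of $s_0-s$. By compactness, $-\sigma'$ and
$\frac{d}{ds}\eta(u_0|S)$ are uniformly positive for $s\ge s_*/2$. We
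conclude by integrating \eqref{dip} from $s_0$ to $s$, keeping only the half
of this interval adjacent to $s_0$.
\qed

\section{The states of two crossing wave trains}\label{sec:states}

The assumptions on $p$ and $q$ allow us to fix $\gamma$ and $\beta$ with
$$
\max\Big\{\frac15,\frac1p\Big\}<\gamma<\frac{q-3}{3(q-1)},\qquad
\beta\doteq\frac13-\gamma .
$$
Then $0<\beta<\gamma<\frac13$ and
\begin{equation}\label{exp}
5\gamma>1,\qquad \gamma+q\beta>1,\qquad p\gamma>1 .
\end{equation}
Set $a_k\doteq k^{-\gamma}$ and $b_k\doteq k^{-\beta}$. By \eqref{exp}, as
$k\to\infty$,
\begin{equation}\label{seq}
a_k^7=o(a_k-a_{k+1}),\qquad k^{1-3\gamma}\big(a_k^4+b_k^q\big)=o(a_k).
\end{equation}
In particular $b_k^q=o(a_k)$.

Fix integers $N\ge J\geq 2$ and $\nu\ge1$. Each train consists of fronts
numbered $0,1,\dots,L$ from the rear to the head, where $L=(N-J+1)(\nu+1)$.
Front $0$ will be a shock. The other fronts form consecutive \emph{teeth},
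labelled $k=J,\dots,N$, each made of one shock followed by $\nu$ rarefaction
fronts. Let $k(m)$ be the tooth containing front $m$, with $k(0)\doteq J$
and $k(L+1)\doteq N+1$. If $m$ is the shock of tooth $k$, define
$$
d_m\doteq a_k,\qquad
d_{m+1+\alpha}\doteq2a_k-\frac{\alpha}{\nu}\,(2a_k-a_{k+1}),
\quad 0\le\alpha\le\nu .
$$
Thus $a_{k(m)+1}\le d_m\le2a_{k(m)}$ for $1\le m\le L+1$.

The state $u_{m,n}$ below will occupy the region that is ahead of exactly
$m$ fronts of the first train and $n$ fronts of the second. Constants
$c_N,C_N$ may depend on $N$, but not on $\nu$.

\begin{proposition}\label{pro:states}
There are constants $K$ and $J_0$ such that, for all $N\ge J\ge J_0$ and
$\nu\ge1$, there exist states $u_{m,n}=(w_{m,n},z_{m,n})$,
$0\le m,n\le L+1$, with the following properties.
\begin{enumerate}
\item For $m\le L$, the pair $(u_{m,n},u_{m+1,n})$ is a $1$-front of the
type assigned to $m$. For $n\le L$, the pair $(u_{m,n},u_{m,n+1})$ is a
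$2$-front of the type assigned to $n$. Shocks have size at least $c_N$, and
rarefaction fronts have size in $[-C_N/\nu,0[\,$.
\item $u_{1,1}=(a_J,a_J)$.
\item With $i=k(m)$ and $j=k(n)$, one has
\begin{gather}
0\le w_{m,n}\le\min\{3a_i,Kb_j\},\qquad
0\le z_{m,n}\le\min\{3a_j,Kb_i\},\label{bd}\\
w_{0,n}\le3a_j,\qquad z_{m,0}\le3a_i .\label{bd0}
\end{gather}
\end{enumerate}
\end{proposition}

\pf In this proof $c,C$ do not depend on $K$. We choose $K\geq 3$ first, and
then $J_0$ large.

\smallskip
\noindent\textbf{1.} We begin with $m,n\ge1$, proceeding backward in time.
Prescribe $w_{m,1}=d_m$ and $z_{1,n}=d_n$. The front relations determine
$z_{m,1}$ and $w_{1,n}$ recursively. For $m,n\ge2$, let $u_{m,n}$ be the
state $u^B$ of Lemma~\ref{lem:cross} with $u^L=u_{m,n-1}$ and
$u^R=u_{m-1,n}$; the corresponding $u^T$ is $u_{m-1,n-1}$. We prove by
induction on $m+n$ that
\begin{gather}
\tfrac12\,a_{\max\{i,j\}+1}\le w_{m,n}\le\min\{d_m,Kb_j\},\label{i1}\\
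w_{m,n}\ge d_m-\tfrac14a_i\qquad\text{if }j\le i,\label{i2}
\end{gather}
together with the symmetric inequalities for $z_{m,n}$.

Assume these bounds for all smaller values of $m+n$. Then $u_{m,n}$ is well
defined. By Lemma~\ref{lem:cross}, all fronts constructed so far have sizes
of the required sign. By Lemma~\ref{lem:hug}, $w_{m,n'}$ is nonincreasing in
$n'\le n$, and $z_{m',n}$ is nonincreasing in $m'\le m$. In particular
$w_{m,n}\le d_m$. We also have
\begin{equation}\label{zb}
z_{m,n'}\le2\min\{a_{k(n')},Kb_i\},\qquad 1\le n'\le n .
\end{equation}
For $n'<n$ this follows from the inductive assumption. For $n'=n$, use
$z_{m,n}\le z_{m-1,n}$ if $m\ge2$, and $z_{1,n}=d_n$ if $m=1$.

Along the row $n'\mapsto u_{m,n'}$, the coordinate $w$ changes only at
shocks. Put $W_J\doteq d_m$, and let $W_{l+1}$ be its value just ahead of
the shock of tooth $l$. Then $w_{m,n}=W_{j^*}$ for some
$j^*\in\{j,j+1\}$. For $J\le l<j^*$, the state behind the shock of tooth $l$
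has positive coordinates by the inductive assumption. So its size satisfies
$0<s_l\le2a_l$, and \eqref{j2}, \eqref{zb} give
\begin{equation}\label{rec}
c\,s_l^3\,W_l^4\le W_l-W_{l+1}\le
C a_l^3\big(W_l^4+\min\{a_l,Kb_i\}^q\big).
\end{equation}

\noindent\textbf{2.} \emph{Lower bounds.} Since $0<W_l\le2a_i$ for $l<j^*$,
summing \eqref{rec} and using \eqref{seq} we find, for $J_0$ large,
$$
d_m-W_l\le C\,i^{1-3\gamma}\big(a_i^4+K^qb_i^q\big)\le\tfrac14a_i,
\qquad l\le\min\{j^*,i+1\}.
$$
For these $l$ we get $W_l\ge a_{i+1}-\frac14a_i\ge\frac12a_i$. This proves
\eqref{i2}, and also the lower bound in \eqref{i1} when $j\le i$.

Let now $j>i$. The map $W\mapsto W-Ca_l^3(W^4+a_l^4)$ is increasing on
$[0,1]$. Hence, if $i\le l<j^*$ and $W_l\ge\frac12a_l$, then \eqref{rec} and
\eqref{seq} yield
$$
W_{l+1}\ge\tfrac12a_l-2Ca_l^7\ge\tfrac12a_{l+1}.
$$
Starting from $l=i$, we obtain the lower bound in \eqref{i1}.

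\smallskip
\noindent\textbf{3.} \emph{Upper bound.} If $j\le i$, then
$w_{m,n}\le2a_i\le Kb_j$. Let $j>i$, take $i\le l<j$, and let $n'$ be the
shock of tooth $l$. Then $n'+1<n$, and the inductive assumption for $z$
gives $z_{m,n'}\le a_l$ and $z_{m,n'+1}\ge\frac74a_l$. Thus
$s_l\ge\frac34a_l$. By convexity and \eqref{rec},
$$
W_{l+1}^{-3}-W_l^{-3}\ge3W_l^{-4}(W_l-W_{l+1})\ge c\,a_l^3 .
$$
Summing over $l$ and recalling that $1-3\gamma=3\beta<3\gamma$, we find
$$
W_j^{-3}\ge\tfrac18\,i^{3\gamma}+c\,\big(j^{3\beta}-i^{3\beta}\big)
\ge K^{-3}j^{3\beta},
$$
provided that $K^{-3}\le\min\{c,\frac18\}$. This fixes $K$. We conclude that
$w_{m,n}\le W_j\le Kb_j$. The bounds for $z_{m,n}$ are symmetric, and the
induction is complete.

\smallskip
\noindent\textbf{4.} We now add the two rear shocks, proceeding forward in
time. Let $u_{0,L+1}$ be the state with $w=0$ that is joined to $u_{1,L+1}$
by a $1$-jump. The size of this jump is $w_{1,L+1}\ge\frac12a_{N+2}$. For
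$n=L,\dots,1$, let $u_{0,n}$ be the state $u^T$ of Lemma~\ref{lem:cross}
with $u^L=u_{1,n}$ and $u^R=u_{0,n+1}$; the corresponding $u^B$ is
$u_{1,n+1}$. We claim that
\begin{equation}\label{row0}
0\le w_{0,n}\le a_j,\qquad 0<z_{0,n}\le3a_j,\qquad 1\le n\le L+1 .
\end{equation}
We argue by downward induction on $n$. The sizes keep their signs, so
$0\le w_{0,n}<w_{1,n}\le Kb_j$. By \eqref{j1} and \eqref{seq},
$$
0<z_{0,n}-d_n\le C\big(d_n^4+K^qb_j^q\big)\le a_j ,
$$
which gives the second bound. Define $W_l$ as before, for the row $m=0$.
Then $W_{N+1}=0$, and \eqref{j2} gives
$W_l\le W_{l+1}+Ca_l^3(W_{l+1}^4+a_l^4)$. By \eqref{seq}, the inequality
$W_{l+1}\le a_{l+1}$ implies $W_l\le a_l$. This proves \eqref{row0}.

The states $u_{m,0}$, $m\ge1$, are constructed symmetrically. Finally, let
$u_{0,0}$ be the state $u^T$ corresponding to $u^L=u_{1,0}$, $u^R=u_{0,1}$.
It satisfies $0\le w_{0,1}<w_{0,0}<w_{1,0}\le3a_J$, and likewise for $z$.
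Properties 2 and 3 follow.

\smallskip
\noindent\textbf{5.} The $1$-front $m\ge1$ has size $d_{m+1}-d_m$ when
$n=1$. The $1$-front $0$ has size at least $\frac12a_{N+2}$ when $n=L+1$.
Each train contains at most $N$ shocks. By Lemma~\ref{lem:cross}, these
sizes change with $n$ by a factor between $2^{-N}$ and $2^N$. This proves
property~1.
\qed

\section{Tracing the fronts}\label{sec:trace}

The states $u_{m,n}$ do not depend on the positions of the fronts. We now
choose the positions so that the two trains cross before any two fronts of
the same family meet.

\begin{definition}\label{def:pl}
An entropy solution on $[0,T]$ is \emph{piecewise Lipschitz} if every point
$(t_0,x_0)$ with $t_0<T$ has a neighborhood in $\{t\ge t_0\}$ where the
following holds. The solution has bounded first derivatives outside at most
two Lipschitz curves issuing from $(t_0,x_0)$. These curves are shocks, at
most one for each family, whose sizes are bounded away from zero.
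\end{definition}

\begin{proposition}\label{pro:trace}
Let $J$ be sufficiently large. For every $N\ge J$ there are $T>0$ and a
piecewise Lipschitz entropy solution $u=(w,z)$ on $[0,T]$, with
$0\le w,z\le3a_J$, such that the following holds.
\begin{enumerate}
\item $u(T,x)=(a_J,a_J)$ for $|x|<a_J/2$.
\item The function $u(0,\cdot)$ is Lipschitz outside finitely many shocks.
It is locally constant on each side of each shock. The solution is constant
for large $x$, and for large $-x$.
\item At time $t=0$ one has $w,z\le Kb_N$ and
\begin{equation}\label{tvp}
\TV(w^p)+\TV(z^p)\le C\sum_{k\ge J}\min\{a_k,b_N\}^p .
\end{equation}
\end{enumerate}
\end{proposition}

\pf \textbf{1.} Set $X_J\doteq a_J$, $X_{k+1}\doteq X_k+3a_k$ and
$T\doteq X_{N+1}$. Observe that $X_k\le Ck^{1-\gamma}$. Put
$\xi_0\doteq-a_J$ and, if $m$ is the shock of tooth $k$,
$$
\xi_m\doteq X_k,\qquad
\xi_{m+\alpha}\doteq X_k+\Big(1+\frac\alpha\nu\Big)a_k,\quad1\le\alpha\le\nu .
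$$
At time zero, place the $1$-fronts at $x_m(0)=T-\xi_m>0$ and the $2$-fronts
at $y_n(0)=-T+\xi_n<0$. Define $u^\nu(t,x)\doteq u_{m,n}$, where $m$ is the
number of $1$-fronts to the right of $x$ and $n$ is the number of $2$-fronts
to the left of $x$. Shocks travel with their Rankine--Hugoniot speed.
Rarefaction fronts travel with the characteristic speed of the state behind
them. Two fronts of different families cross at most once. Thus $u^\nu$ is
well defined as long as fronts of the same family do not meet.

Let $t^*\le T$ be the supremum of the times up to which they do not meet and
\begin{equation}\label{boot}
\big|x_m(t)-(T-t-\xi_m)\big|\le\tfrac13a_{k(m)},\qquad
\big|y_n(t)-(t-T+\xi_n)\big|\le\tfrac13a_{k(n)}
\end{equation}
for all $m,n$. In the next two steps we work on $[0,t^*[\,$.

\smallskip
\noindent\textbf{2.} \emph{The fronts stay close to straight lines.}
Consider the $1$-front $m$, and set $i=k(m)$. Let $n(t)$ be the number of
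$2$-fronts on its left. Its speed lies between the values of $\lambda_1$ on
its two sides. If $k(n(t))=j$, then \eqref{speed}, \eqref{bd} and
$b_i^q\le Ca_i$ give
$$
|\dot x_m+1|\le C\big(a_i(a_j^4+b_j^q)+b_i^qa_j^4\big)
\le Ca_i\big(a_j^4+b_j^q\big).
$$
If $n(t)=0$, then \eqref{bd0} gives the better bound
$|\dot x_m+1|\le Ca_i^5$. This is the purpose of the rear shocks.

We estimate the time spent in each of these situations. If $1\le n(t)\le L$
and $k(n(t))=j$, then \eqref{boot} shows that $x_m(t)-t+T$ lies in
$[X_j-3a_j,X_j+3a_j]$. This quantity decreases at a rate greater than one,
so the time is at most $6a_j$. The time with $n(t)=L+1$ is at most
$T\le CN^{1-\gamma}$. If $n(t)=0$, then $T-t-X_{i+1}<x_m(t)<t-T$, so this
lasts at most $X_{i+1}\le Ci^{1-\gamma}$. By \eqref{exp},
$$
\begin{aligned}
\int_0^{t^*}|\dot x_m+1|\,dt
&\le Ca_i\Big[\sum_{j\ge J}a_j\big(a_j^4+b_j^q\big)
+N^{1-\gamma}\big(a_N^4+b_N^q\big)+i^{1-\gamma}a_i^4\Big]\\
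&\le Ca_i\big(J^{1-5\gamma}+J^{1-\gamma-q\beta}\big)\le\tfrac14a_i,
\end{aligned}
$$
if $J$ is large, uniformly in $N$ and $\nu$. The $2$-fronts are symmetric.
Hence \eqref{boot} holds with $\frac14$ in place of $\frac13$.

\smallskip
\noindent\textbf{3.} \emph{The fronts of one family stay apart.} By
\eqref{boot}, each shock is at distance at least $a_N/3$ from the other
fronts of its family. It remains to consider two consecutive rarefaction
fronts of the same tooth, say the $1$-fronts $x_-<x_+$. We use a weighted
distance, as in the decay estimates for positive waves
\cite[Chapter~10]{B}.

Give the $2$-front $n$ the weight $\omega_n=1$ if it is a shock, and
$\omega_n=1/\nu$ otherwise. The weights add up to at most $2N$, and the jump
of $u^\nu$ across $y_n$ is at most $C_N\omega_n$. Since $\lambda_1$
increases from left to right across $x_+$, there is $\kappa$, depending on
$N$ but not on $\nu$, such that
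$$
\dot x_+-\dot x_-\ge-\kappa\sum_{x_-<y_n<x_+}\omega_n .
$$
Define
$$
P(t,x)\doteq\exp\Big(-\kappa\sum_{y_n(t)<x}\omega_n\Big),\qquad
G(t)\doteq\int_{x_-(t)}^{x_+(t)}P(t,x)\,dx .
$$
The function $G$ is continuous. Outside the crossing times,
$$
\dot G=(\dot x_+-\dot x_-)\,P(x_+)
+\sum_{x_-<y_n<x_+}(\dot y_n-\dot x_-)\big[P(y_n-)-P(y_n+)\big].
$$
Here $\dot y_n-\dot x_-\ge1$, and each bracket is at least
$\kappa\,\omega_nP(x_+)$. Thus $\dot G\ge0$, and
\begin{equation}\label{gap}
x_+(t)-x_-(t)\ge G(0)\ge c_N/\nu .
\end{equation}
By Steps 2 and 3 the construction can be continued beyond any $t^*<T$.
Hence $t^*=T$.

\smallskip
\noindent\textbf{4.} \emph{The limit $\nu\to\infty$.} The functions $u^\nu$
have total variation at most $C_N$, and are uniformly Lipschitz in time with
respect to the $L^1$ distance. Along a subsequence they converge in
$C([0,T];L^1_{loc})$ to a function $u$, and the finitely many shock curves
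converge uniformly. There are at most $2N\nu$ rarefaction fronts, each of
which violates the Rankine--Hugoniot conditions by at most $C_N\nu^{-2}$.
Hence $u$ is a weak solution.

If no shock lies between $x$ and $x'$, then \eqref{gap} gives
$$
|u^\nu(t,x)-u^\nu(t,x')|\le C_N\big(|x-x'|+1/\nu\big).
$$
Therefore $u_x$ is bounded outside the limit curves, and so is $u_t$ by
\eqref{sys}. The same estimate shows that the one-sided traces on the shocks
converge, except possibly at the crossing times. So the limit curves are
shocks of size at least $c_N$, and those of the same family are disjoint. By
Lemma~\ref{lem:diss}, $u$ is a piecewise Lipschitz entropy solution.

By \eqref{boot}, $u^\nu(T,x)=u_{1,1}$ for $|x|<a_J/2$, which gives
property~1. Property~2 follows from the initial spacing of the fronts. At
time zero the states of $u^\nu$ are, from left to right,
$$
u_{L+1,0},\ u_{L+1,1},\ \dots,\ u_{L+1,L+1},\ u_{L,L+1},\ \dots,\ u_{0,L+1}.
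$$
By \eqref{bd}, their coordinates are at most $Kb_N$. For $x<0$ the
coordinate $w$ is monotone and at most $3a_N$. For $x>0$ it rises and falls
once in each tooth $k$, where it is at most $\min\{3a_k,Kb_N\}$, and it then
drops to zero across front $0$. The coordinate $z$ behaves symmetrically.
This gives \eqref{tvp} for $u^\nu$, and for $u$ by lower semicontinuity.
\qed

\section{Uniqueness of piecewise Lipschitz solutions}\label{sec:uni}

We show that the solution just constructed cannot be replaced by another
entropy solution with the same data. The argument follows
\cite{DiP,LV,Vas}. We include it because our shocks cross each other and
have nonconstant side states, and because the competing solution may take
the degenerate value $u=0$. In this section, constants may also depend on
the piecewise Lipschitz solution and on the point under consideration.

\begin{proposition}\label{pro:uni}
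Let $u$ be a piecewise Lipschitz entropy solution on $[0,T]$ that vanishes
for $|x|\ge R$. Let $v$ be an entropy solution on $[0,T]$ with
$v(0,x)=u(0,x)$ for $|x|\le R+6T$. Then $v=u$ for $0\le t\le T$ and
$|x|\le R+4T$.
\end{proposition}

\pf \textbf{1.} We recall two standard consequences of
Definition~\ref{def:sol}. Both are obtained with test functions that
concentrate near the curves involved, by dominated convergence. First, along
a Lipschitz curve $x=h(t)$, the limits $v^\pm=v(t,h(t)\pm)$ satisfy the
Rankine--Hugoniot and entropy conditions with speed $\dot h$, for a.e.\ $t$.
Hence, for every state $\tilde u$,
\begin{equation}\label{jump}
\Phi(v^+|\tilde u;\dot h)\le\Phi(v^-|\tilde u;\dot h).
\end{equation}
Second, let $\tilde u$ be a Lipschitz function on the region between two
Lipschitz curves $h_1\le h_2$. Set
$\mathcal R\doteq\tilde u_t+f(\tilde u)_x$ and
$E(t)\doteq\int_{h_1}^{h_2}\eta(v|\tilde u)\,dx$. The relative entropy
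inequality \cite[Chapter~5]{Daf} reads
\begin{equation}\label{rel}
\begin{aligned}
E(t)\le E(0)&+\int_0^t\Big[\Phi(v^+|\tilde u;\dot h_1)\big|_{x=h_1}
-\Phi(v^-|\tilde u;\dot h_2)\big|_{x=h_2}\Big]\,d\tau\\
&+C\int_0^t\!\!\int_{h_1}^{h_2}
\Big(|\tilde u_x|\,|v-\tilde u|^2+|\mathcal R|\,|v-\tilde u|\Big)\,dx\,d\tau .
\end{aligned}
\end{equation}

Take $\tilde u=0$ and boundaries with speeds $\pm2$. By \eqref{sign} we get
$v=0=u$ for $R+2T\le|x|\le R+4T$. By continuity in time and compactness, it
now suffices to prove a local statement: if $v(t_0,\cdot)=u(t_0,\cdot)$ near
$x_0$, with $t_0<T$, then $v=u$ in a neighborhood of $(t_0,x_0)$ in
$\{t\ge t_0\}$. We may assume that $(t_0,x_0)=(0,0)$. We fix a small $r>0$,
and consider only small times.

\smallskip
\noindent\textbf{2.} Suppose that a $1$-shock $x=g_1(t)$ of $u$ issues from
the origin. Let $u^\ell$ be the local Lipschitz solution whose initial value
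is $u(0,x)$ for $x<0$ and $u(0,0-)$ for $x\ge0$. Along $g_1$ we have
$|u^--u^\ell|\le Ct$, and $\dot g_1\le\lambda_1(u^-)-c$ by \eqref{j1}. Hence
$\Phi(u^-|u^\ell;\dot g_1)\ge0$ by \eqref{sign}. By \eqref{rel} and
Gronwall's lemma,
\begin{equation}\label{ul}
u=u^\ell\qquad\text{for}\quad-r+2t<x<g_1(t).
\end{equation}

Let $h_1$ be a Filippov solution \cite{Fil} of
$$
\dot h_1=\lambda_1\big(u^\ell(t,h_1)\big)
-C_0\,\big|v(t,h_1)-u^\ell(t,h_1)\big|,\qquad h_1(0)=0 .
$$
It exists because the right hand side is bounded and measurable. For a.e.\
$t$, the speed $\dot h_1$ lies between the two numbers
$\lambda_1(u^\ell)-C_0|v^\pm-u^\ell|$. By \eqref{sign}, at least one of the
quantities $\Phi(v^\pm|u^\ell;\dot h_1)$ is nonnegative. By \eqref{jump},
$\Phi(v^-|u^\ell;\dot h_1)\ge0$ in either case. As before,
\begin{equation}\label{vl}
v=u^\ell\qquad\text{for}\quad-r+2t<x<h_1(t).
\end{equation}
In particular, along $h_1$ we have $v^-=u^\ell$ and
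$\dot h_1\le\lambda_1(v^-)$, with equality if $v^+=v^-$. If $v^+\ne v^-$,
these two states form a $1$-jump, whose size is positive by \eqref{j1}. In
both cases, for some $s=s(t)\ge0$,
\begin{equation}\label{vs}
v^+=S(v^-,s),\qquad \dot h_1=\sigma(v^-,s).
\end{equation}

If no $1$-shock issues from the origin, set $h_1=g_1\doteq-r+2t$. Define
$h_2$ and $g_2$ symmetrically, with $h_2=g_2\doteq r-2t$ if there is no
$2$-shock. In all cases $h_2-h_1\ge t$.

\smallskip
\noindent\textbf{3.} Set
$$
e\doteq|h_1-g_1|+|h_2-g_2|,\qquad
\theta\doteq|\dot h_1-\dot g_1|+|\dot h_2-\dot g_2| .
$$
Let $\phi(t,\cdot)$ be the increasing affine map of $[h_1,h_2]$ onto
$[g_1,g_2]$, and define $\tilde u(t,x)\doteq u(t,\phi(t,x))$. Then
$|\phi_x-1|\le e/t$ and $|\phi_t|\le C(\theta+e/t)$. Hence $\tilde u$ is
Lipschitz, $E(0)=0$, and
$$
|\mathcal R|=\big|\phi_t\,u_x+(\phi_x-1)Df(u)\,u_x\big|\le C(\theta+e/t).
$$

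If $g_1$ is a shock, let $s_0(t)\ge c$ be its size. By \eqref{ul} and
\eqref{vl}, its left state differs from $v(t,h_1-)$ by $\OO(e)$. Hence,
along $h_1$,
$$
\tilde u=S(v^-,s_0)+\OO(e),\qquad
|\dot h_1-\dot g_1|\le C\big(|s-s_0|+e\big).
$$
By \eqref{vs}, Lemma~\ref{lem:diss} and the bound on $D_u\Phi$,
$$
\Phi(v^+|\tilde u;\dot h_1)\le-c|s-s_0|^2+Ce\big(|s-s_0|+e\big)
\le-c|\dot h_1-\dot g_1|^2+Ce^2 .
$$
If there is no $1$-shock, the resulting inequality holds by \eqref{sign}.
The term on $h_2$ is symmetric. Thus \eqref{rel} gives
$$
E(t)+c\int_0^t\theta^2\,d\tau\le
C\int_0^t\Big(e^2+E+\Big(\theta+\frac e\tau\Big)\sqrt E\Big)\,d\tau .
$$
Since $e(t)\le\int_0^t\theta\,d\tau$, Hardy's inequality yields
$\int_0^t(e/\tau)^2\,d\tau\le4\int_0^t\theta^2\,d\tau$, and hence
$\int_0^te^2\,d\tau\le4t^2\int_0^t\theta^2\,d\tau$. By Young's inequality,
for small $t$,
$$
E(t)+\frac c2\int_0^t\theta^2\,d\tau\le C\int_0^tE\,d\tau .
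$$
Therefore $E=0$ and $\theta=0$. So $h_1=g_1$, $h_2=g_2$, and $v=u$ between
these curves. Together with \eqref{ul}, \eqref{vl} and their counterparts on
the right, this proves the local statement.
\qed

\section{Conclusion}\label{sec:con}

We now prove Theorems~\ref{thm:main} and~\ref{thm:non}. Fix $J$ as in
Proposition~\ref{pro:trace}, and set $\delta\doteq\frac12|U(a_J,a_J)|$. For
large $N$, let $u$ be the solution on $[0,T]$ given by that proposition.

\subsubsection*{Step 1.}
We remove the initial jumps by continuing $u$ backward in time. Near one of
these jumps, located at $x_0$, the function $u(0,\cdot)$ takes two constant
values $(w_L,z_L)$ and $(w_R,z_R)$. By Lemma~\ref{lem:hug}, a shock of
either family satisfies
$$
w_L>w_R\ge0,\qquad z_R>z_L\ge0 .
$$
Consider the path from $(w_L,z_L)$ to $(w_L,z_R)$ and then to $(w_R,z_R)$.
It avoids the origin. By \eqref{gnl}, $\lambda_2$ has a strictly negative
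derivative along the first segment, and so does $\lambda_1$ along the
second. For $t<0$, the relations $\lambda_2=(x-x_0)/t$ and
$\lambda_1=(x-x_0)/t$ on these segments therefore define two centered
compression waves. They are Lipschitz at each negative time, and focus into
the given jump at $t=0$.

Away from the jumps, we solve the Cauchy problem backward with Lipschitz
data. The pieces match in the regions where the solution is constant. We
obtain a piecewise Lipschitz entropy solution on some interval $[-t_1,T]$,
with $t_1>0$, such that $u(-t_1,\cdot)$ is Lipschitz. For $t<0$ the
coordinates $w,z$ are constant along characteristics, and each of their
jumps has been replaced by a monotone transition. Hence property~3 of
Proposition~\ref{pro:trace} also holds at $t=-t_1$.

\subsubsection*{Step 2.}
The solution equals a constant state for large $x$. Modify $u(-t_1,\cdot)$
so that its Riemann coordinates decrease linearly to zero on $[R',2R']$ and
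vanish for $x>2R'$. If $R'$ is large, this transition evolves as a Lipschitz
solution on all of $[-t_1,T]$, and does not meet the other waves. Do the
same for large $-x$. For $N$ large this only changes the constant in
\eqref{tvp}.

After a translation in time and a dilation of $(t,x)$, the time interval
becomes $[0,1]$. The initial datum $\bar u$ is now Lipschitz and compactly
supported. For nonnegative numbers one has $|w-w'|^p\le|w^p-(w')^p|$, so
$V_p(w)^p\le\TV(w^p)$, and likewise for $z$. Hence
$$
\|\bar u\|_{L^\infty}+V_p(\bar u)\le
Cb_N+C\Big(\sum_{k\ge J}\min\{a_k,b_N\}^p\Big)^{1/p}.
$$
Since $p\gamma>1$, the right hand side tends to zero as $N\to\infty$, by
dominated convergence. On the other hand, $\|u(1)\|_{L^\infty}\ge2\delta$
for every $N$. Proposition~\ref{pro:uni}, with $R$ arbitrarily large, shows
that $u$ is the only entropy solution with this datum. This proves
Theorem~\ref{thm:main}.
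\qed

\subsubsection*{Step 3.}
For $k\ge1$, let $u_k$ be the solution of Step~2 corresponding to
$2^{-k}\varepsilon$. It vanishes for $|x|\ge R_k$, for some $R_k$. Set
$$
t_k\doteq\frac{2^{-k-1}}{R_k+6},\qquad x_k\doteq3\cdot2^{-k-1},\qquad
\bar u(x)\doteq\sum_{k\ge1}u_k\Big(0,\frac{x-x_k}{t_k}\Big).
$$
The series converges uniformly, so $\bar u$ is continuous. It is supported
in $[0,1]$ and satisfies \eqref{small}. On the interval
$[2^{-k},2^{1-k}]=\{|x-x_k|\le(R_k+6)t_k\}$ it coincides with its $k$-th
term.

Let $v$ be an entropy solution on $[0,T]$ with datum $\bar u$, and choose
$k$ with $t_k\le T$. Apply Proposition~\ref{pro:uni} to $u_k$ and to
$v(t_kt,\,x_k+t_kx)$. This gives $\|v(t_k)\|_{L^\infty}\ge2\delta$, and
proves Theorem~\ref{thm:non}.
\qed

\begin{remark}\label{rem:glass}\rm
For monotone fields and $1\le p\le3/2$, \cite[Theorem~1]{Glass} provides,
whenever $\|\bar u\|_{L^\infty}+V_p(\bar u)$ is small, a global solution
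that satisfies all convex entropy inequalities and the bounds
$$
V_p(u(t))^p\le V_p(\bar u)^p+CV_p(\bar u)^{2p},\qquad
\|u(t)-u(s)\|_{L^p}^p\le CV_p(\bar u)^p|t-s| .
$$
For compactly supported data, a solution with these properties satisfies
Definition~\ref{def:sol}, and $\|u(t)\|_{L^\infty}\le V_p(u(t))$. By
\eqref{gnl}, systems satisfying (H) have monotone fields. Hence
Theorem~\ref{thm:main} shows that, for each $p>3$, the corresponding
statement is false for some polynomial flux.
\end{remark}

\begin{remark}\rm
Our construction does not cover $p\le3$, nor degeneracies of lower order
than in (H), such as simple inflection points. Uniqueness and nonexistence
are asserted within the class of Definition~\ref{def:sol}. The one-sided
limits required there are used only in Section~\ref{sec:uni}, and we make no
claim about weak solutions that lack them.
\end{remark}

\end{document}
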